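# A Converse to the Spectral Representation of a Uniaxial Polycrystal: Application to Complex Permittivity and Third-Order Nonlinear Susceptibility

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask which spectral functions are produced by three-dimensional polycrystals of a uniaxial material. For transversely isotropic polycrystals with their optic axes in a plane, we find all of them. For isotropic polycrystals, we determine the set of spectral measures to within a factor of two, and the range of the complex permittivity to within a factor of 1.17. We also obtain an exact series for the third-order susceptibility, whose convergence is controlled by the logarithmic capacity of the spectrum. The same expansion gives a restriction on the spectrum that has no counterpart in two-component composites. For laminates, we find the sharp form of this restriction on intervals.

## I. INTRODUCTION

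The effective dielectric constant of a two-component composite can be written as an integral over a positive measure that depends only on the geometry [1–3]. Milton [2] conjectured that the same is true of a polycrystal of a uniaxial material. Barabash and Stroud [4] derived this representation, and combined it with a decoupling approximation to estimate the third-order susceptibility. A rigorous treatment for random polycrystals is given in [5].

The representation is a necessary condition only: it does not say which measures come from a polycrystal. In two dimensions this was settled by Clark and Milton [6]. In three dimensions, the range of the isotropic dielectric constant is known at a single positive value of the ratio $h=\epsilon_1/\epsilon_2$ of the axial and transverse constants [7–9]. There are also partial results for anisotropic tensors [10]. For complex $h$, the best bounds known to us are those of Gully *et al.* [11], which follow from the moments of the measure. The corresponding question for two-component composites is Problem 3 of Milton's list [12], for which Bogdan [13] has given a criterion involving an infinite sequence of resistor networks.

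The present paper gives an explicit converse for three-dimensional polycrystals. In particular, every function of the form found in [4] that lies above $(1+2\sqrt h)/3$ for $h>0$ belongs to an isotropic polycrystal. This fixes the attainable functions to within a factor of two, measured from the arithmetic mean $(h+2)/3$. At a single complex $h$ we obtain bounds tighter than the first-order bounds of [11], together with laminates that reach more than 85% of the way to them.

We then turn to the higher moments of the field. These give an exact replacement for the decoupling approximation. They also show that the analogy with composites is incomplete: for example, a polycrystal cannot have a spectrum consisting of one nonzero resonance.

Section II sets up the spectral theory, and Section III proves the converse. Sections IV and V treat the complex permittivity and the nonlinear response. The restrictions on the spectrum are derived in Section VI. A solvable example in Section VII tests their sharpness, and Section VIII discusses what remains open.

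## II. SPECTRAL THEORY FOR THE LINEAR RESPONSE OF A POLYCRYSTAL

We choose units with $\epsilon_2=1$. If $\mathbf n$ is the unit vector along the local optic axis, the dielectric tensor is

$$\epsilon=I-P/s,\qquad P=\mathbf n\mathbf n^T,\qquad s=1/(1-h). \tag{1}$$

At first we take $\mathbf n$ to be measurable and periodic on a cubic lattice. Brackets denote volume averages. For a matrix field $U$ we write $|U|^2=\operatorname{tr}U^\dagger U$ and $\|U\|_p=\langle|U|^p\rangle^{1/p}$.

Let $E$ be the matrix whose columns are the electric fields for the three unit applied fields. Let $\Gamma$ be the orthogonal projection onto gradients of periodic potentials, acting on each column. The quasistatic equations then read $E=I+\Gamma PE/s$.

The operator $T=P\Gamma P$ is self-adjoint, and $0\le T\le1$. Its spectral measure $\nu$ for the vector $P$ is a probability measure, because $|P|=1$. We call $K=\operatorname{supp}\nu$ the *spectrum* of the polycrystal. With $X(g)=\Gamma g(T)P$, the solution is

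$$E(s)=I+X(g_s),\qquad g_s(x)=1/(s-x). \tag{2}$$

One third of the trace of the effective tensor $\langle\epsilon E\rangle$ is

$$\epsilon_e=1-\frac13\int_0^1\frac{d\nu(x)}{s-x}. \tag{3}$$

For an isotropic sample, meaning one whose effective tensor is a scalar at every $h$, this is the representation of [4].

We need three properties of $X$. First, the spectral theorem gives

$$\|X(g)\|_2^2=\int x|g|^2d\nu,\qquad \|P+PX(g)\|_2^2=\int|1+xg|^2d\nu . \tag{4}$$

Second, the Calderón–Zygmund inequality [14] bounds the norm of $\Gamma$ on $L^p$ by $C_0p$ for $p\ge2$, where $C_0$ is an absolute constant. If $\omega$ is a monic polynomial of degree $n$ with zeros in $[0,1]$, it follows that

$$\|X(\omega)\|_p\le(1+C_0p)^{n+1}. \tag{5}$$

Third, the average of a minor of a gradient is the minor of its average. Thus for every polynomial $g$,

$$\langle\det(I+X(g))\rangle=1. \tag{6}$$

As is usual, we also count limits of such structures as polycrystals. We say that a sequence converges if the joint distribution of $P,X(1),X(x),X(x^2),\dots$ converges. By (5), every sequence has a convergent subsequence, along which all mixed moments converge. The measures $\nu$ then converge weakly, and the effective tensors converge for $s\notin[0,1]$. In the limit, (4)–(6) hold for polynomials. Equation (4) extends $X$ to continuous functions on $K$, so that (2) defines the field for all $s\notin K$.

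These limits include the laminates of finite rank, with the fields and tensors given by the usual layering formulas [15]. By a *laminate* we mean one of these or a limit of them.

It is convenient to rewrite (3) as

$$\epsilon_e=\frac{h+2}3-\frac{(1-h)^2}{3}\,G(h),\qquad G(h)=\int\frac{x\,d\nu(x)}{\ell_x(h)},\qquad \ell_x(h)=xh+1-x. \tag{7}$$

The unit mass $\delta_0$ at the origin gives $G=0$, and so corresponds to the arithmetic mean.

Avellaneda, Cherkaev, Lurie and Milton [9] proved that every isotropic polycrystal has $\epsilon_e\ge(\sqrt{h^2+8h}-h)/2$ for $h>0$. Equality holds for Schulgasser's sphere assemblage [8]. In terms of $G$, their bound is

$$G(h)\le\frac{16}{\left(\sqrt{h+8}+3\sqrt h\right)^2}\qquad\text{for all }h>0. \tag{8}$$

Let $\mathcal C$ be the set of probability measures on $[0,1]$ that satisfy (8). Let $\mathcal M\subset\mathcal C$ be the set of spectral measures of isotropic polycrystals.

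Finally, let $\mathcal S$ be the class of functions $f=1-\int_0^1 d\mu(x)/(s-x)$, with $\mu\ge0$, that are positive for $h>0$. Every diagonal element of an effective tensor belongs to $\mathcal S$. Letting $h\to0$ gives $\int d\mu/(1-x)\le1$. Since $1-h/\ell_x=(1-x)/(s-x)$, the members of $\mathcal S$ are exactly the functions

$$f(h)=\int_0^1\frac{h}{\ell_x(h)}\,dA(x) \tag{9}$$

with $A$ a probability measure. The integrand has its argument between $0$ and $\arg h$, so $f$ has no zeros outside $(-\infty,0]$.

## III. CONVERSE OF THE SPECTRAL REPRESENTATION

We will prove the following two statements.

**(A)** *There is a polycrystal with all its optic axes perpendicular to $\mathbf e_3$ and with effective tensor $\operatorname{diag}(f,f,1)$ if and only if $f\in\mathcal S$ and $f(h)\ge\sqrt h$ for all $h>0$. It can be taken to be a laminate.*

**(B)** *A probability measure $\nu$ on $[0,1]$ is the spectral measure of an isotropic laminate whenever $\epsilon_e\ge(1+2\sqrt h)/3$ for all $h>0$, that is, whenever*

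$$G(h)\le\frac1{(1+\sqrt h)^2}\qquad\text{for all }h>0. \tag{10}$$

*Consequently,*

$$\tfrac12\delta_0+\tfrac12\,\mathcal C\ \subset\ \mathcal M\ \subset\ \mathcal C. \tag{11}$$

The necessity in (A) is the usual translation argument. The in-plane block of $\epsilon$ has determinant $h$. Hence the energy densities $\mathbf E\cdot\epsilon\mathbf E$ of the first two columns of $E$ add up to at least $2\sqrt h\,(E_{11}E_{22}-E_{12}E_{21})$. Averaging gives $2f\ge2\sqrt h$.

For sufficiency, we first reduce to rational $f$. For $h>0$ the integrand of (9) is convex in $x$. We move the mass of $A$ at each point to the two neighboring points of a fine grid, preserving its mean. This can only increase $f$, and it approximates $f$ as the grid is refined. We may therefore suppose that $A$ has finite support.

Then $2f=N/Q$, where $N$ is a real polynomial and $Q$ is the product of the $\ell_x$ over the atoms of $A$ in $(0,1)$. The zeros $h_j$ of $Q$ are simple and negative, and the residues of $f$ there are negative.

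The main step is to write $2f$ as the trace of the tensor of a two-dimensional polycrystal. The hypothesis $f\ge\sqrt h$ says that the polynomial $N(\eta^2)+2\eta Q(\eta^2)$ is nonnegative for all real $\eta$. It is therefore a sum of two squares of real polynomials. Splitting these into even and odd parts, we have

$$N(\eta^2)+2\eta Q(\eta^2)=|\mathbf u(\eta^2)+\eta\,\mathbf v(\eta^2)|^2, \tag{12}$$

where $\mathbf u$ and $\mathbf v$ are polynomials with coefficients in $\mathbb R^2$. Thus $N=\mathbf u\cdot\mathbf u+h\,\mathbf v\cdot\mathbf v$ and $Q=\mathbf u\cdot\mathbf v$. Let $\mathbf v_\perp$ be $\mathbf v$ rotated through a right angle. Then

$$\sigma=\frac{\mathbf u\mathbf u^T+h\,\mathbf v_\perp\mathbf v_\perp^T}{Q}\qquad\text{satisfies}\qquad\operatorname{tr}\sigma=2f,\quad\det\sigma=h. \tag{13}$$

Call a symmetric $2\times2$ matrix of real rational functions *admissible* if it is positive definite for $h>0$, has determinant $h$, equals $I$ at $h=1$, and has nonnegative imaginary part for $\operatorname{Im}h>0$.

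The matrix (13) has the first three properties, since at $h=1$ its trace is 2 and its determinant is 1. To check the fourth, note that $\sigma$ is positive with trace $O(h)$ as $h\to+\infty$. Hence

$$\sigma=B+hB_\infty+\sum_j\frac{B_j}{h-h_j},\qquad B_\infty\ge0,$$

with real symmetric coefficients. Because $\det\sigma$ has no double pole, $\det B_j=0$. Also $\operatorname{tr}B_j<0$. It follows that $B_j\le0$, and so $\operatorname{Im}\sigma\ge0$ in the upper half-plane.

Next we show that every admissible $\sigma$ is the tensor of a planar laminate. The idea of removing one layer at a time is due to Clark and Milton [6]; we give a short proof in the form needed here.

A pole of $\sigma$ at $h=0$ would have a negative semidefinite residue, contrary to positivity for $h>0$. So $\sigma(0)$ is finite and singular. We choose axes with $\sigma(0)\mathbf e_1=0$. Then $\sigma_{12}=O(h)$, and $\det\sigma=h$ forces $\sigma_{11}$ to have a simple zero at $h=0$. The relation $\mathbf D=\sigma\mathbf E$ is equivalent to

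$$\begin{pmatrix}-E_1\\ D_2\end{pmatrix}=M\begin{pmatrix}D_1\\ E_2\end{pmatrix},\qquad M=\begin{pmatrix}-\alpha/h&\beta\\ \beta&\alpha\end{pmatrix},\qquad\alpha=\frac h{\sigma_{11}},\quad\beta=\frac{\sigma_{12}}{\sigma_{11}}. \tag{14}$$

The matrix $M$ has three useful properties.

- For layers normal to $\mathbf e_1$ it averages arithmetically, because $D_1$ and $E_2$ are continuous.
- We have $\operatorname{Im}M\ge0$ exactly when $\operatorname{Im}\sigma\ge0$, since both conditions say that $\operatorname{Im}(\mathbf E^*\cdot\mathbf D)\ge0$.
- It has the same McMillan degree as $\sigma$. This degree is the sum of the ranks of the residues, including the one at infinity. It is also the degree of the rational curve $(1:\sigma_{11}:\sigma_{12}:\sigma_{22}:\det\sigma)$, and passing to $M$ only permutes these coordinates and changes their signs.

The function $\alpha$ is regular on $[0,\infty)$ and has nonnegative imaginary part in the upper half-plane. It is therefore nondecreasing, and $\theta=\alpha(0)$ lies in $(0,1]$.

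If $\theta=1$, then $\alpha\equiv1$. The condition $\operatorname{Im}M\ge0$ makes $\beta$ constant, so $\beta\equiv\beta(1)=0$. In this case $\sigma$ is the single crystal $\operatorname{diag}(h,1)$.

If $\theta<1$, we define $M'$ by

$$M=\theta\operatorname{diag}(-1/h,1)+(1-\theta)M'. \tag{15}$$

We have subtracted the pole of $M$ at $h=0$ and a real constant. Thus $\operatorname{Im}M'\ge0$, and the degree has dropped by one. Moreover, $M'$ has the form (14) with $\alpha'=(\alpha-\theta)/(1-\theta)$, which is positive for $h>0$, and with $\alpha'(1)=1$ and $\beta'(1)=0$. So $M'$ comes from an admissible $\sigma'$. Equation (15) says that $\sigma$ is obtained by layering $\sigma'$ with the crystal, and induction on the degree proves the claim.

We now extend this planar laminate along $\mathbf e_3$, which gives the tensor $\sigma\oplus1$. We layer it, normal to $\mathbf e_3$ and in equal proportions, with a copy rotated by a right angle about $\mathbf e_3$. The in-plane blocks average to $\frac12(\operatorname{tr}\sigma)I=fI$. This proves (A).

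To prove (B) we use Schulgasser's averaging construction [7], which turns a material $\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$ into an isotropic one with constant $(\lambda_1+\lambda_2+\lambda_3)/3$. The operation just described first gives $\operatorname{diag}(m,m,\lambda_3)$, with $m=(\lambda_1+\lambda_2)/2$. This is layered, normal to $\mathbf e_1$, with twice as much of its rotated copy $\operatorname{diag}(m,\lambda_3,m)$. The first operation is then repeated. At each stage the layers have the same normal constant, so the field is uniform and the tensors average arithmetically. The geometry does not depend on $h$.

If $\nu$ satisfies (10), then $f=1-\frac12\int d\nu/(s-x)$ satisfies $f\ge\sqrt h$, and so belongs to $\mathcal S$. Averaging the laminate supplied by (A) gives $(2f+1)/3$, which is the function (3). Finally, $\sqrt{h+8}+3\sqrt h\ge\sqrt8\,(1+\sqrt h)$. Hence the right side of (8) is at most twice that of (10), and (11) follows.

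As an illustration, the Cauchy–Schwarz inequality gives

$$\inf_{h>0}\frac{\ell_x(h)}{(1+\sqrt h)^2}=x(1-x). \tag{16}$$

Thus any positive measure $\mu$ on $(0,1)$ with $\int d\mu/(1-x)\le1$, completed to unit mass by an atom at $0$, belongs to $\mathcal M$. The measure $\mu$ may be discrete, absolutely continuous or singular continuous.

## IV. APPLICATION TO THE COMPLEX PERMITTIVITY

At one value of $h$, the factor of two can be greatly reduced. Define

$$\epsilon(x,w)=\frac{h+2}3-\frac{wx(1-h)^2}{3\,\ell_x(h)},\qquad
w_+(x)=\begin{cases}1,&0< x\le1/3,\\[2pt] \dfrac{(1-x)(9x-1)}{4x},&1/3\le x<1.\end{cases} \tag{17}$$

The first expression is the dielectric function of the measure $(1-w)\delta_0+w\delta_x$. As $w$ increases at fixed $x$, it moves along a ray from the arithmetic mean.

**(C)** *Let $h$ be nonreal. Every isotropic polycrystal has $\epsilon_e=\epsilon(x,w)$ for some $0<x<1$ and $0\le w\le w_+(x)$. Conversely, for $0\le w\le1-x^2$ there is an isotropic laminate with $\epsilon_e=\epsilon(x,w)$ at every $h$.*

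The proof transfers the real inequality (8) to complex $h$. For two-component composites, Kern, Miller and Milton [16] improved the complex bounds in a similar spirit.

If $\nu=\delta_0$ we take $w=0$. Otherwise let $d\pi(y)=y\,d\nu(y)/|\ell_y(h)|^2$. Write $|\pi|$ for its total mass and $x$ for its center of mass. Since (8) excludes an atom at 1, we have $0<x<1$. Because $\ell_y$ is affine in $y$,

$$G(h)=\int\ell_y(h)^*\,d\pi(y)=\frac{wx}{\ell_x(h)},\qquad\text{where}\quad wx=|\pi|\,|\ell_x(h)|^2.$$

Thus $\epsilon_e=\epsilon(x,w)$. For any $t>0$, the Cauchy–Schwarz inequality gives

$$G(t)=\int\frac{|\ell_y(h)|^2}{\ell_y(t)}\,d\pi\ \ge\ \frac{\left|\int\ell_y(h)\,d\pi\right|^2}{\int\ell_y(t)\,d\pi}=\frac{wx}{\ell_x(t)}. \tag{18}$$

We combine this with (8) and put $\zeta=\sqrt{1+8/t}$. The result is

$$wx\le\frac{2\left[(1-x)\zeta^2+9x-1\right]}{(\zeta+3)^2}\qquad\text{for all }\zeta>1. \tag{19}$$

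Letting $\zeta\to1$ gives $w\le1$. If $x>1/3$, we may choose $\zeta=(9x-1)/(3-3x)$, which gives $wx\le(1-x)(9x-1)/4$. This proves the bound.

For the converse, (16) and (B) cover $w\le1-x$. To go further, take $0\le w'\le1-x$. By (16) and (A), there is a laminate $\operatorname{diag}(f,f,1)$ with

$$2(1-f)=\frac{1-w'}{s}+\frac{w'}{s-x}.$$

We layer a fraction $x$ of it, normal to $\mathbf e_3$, with a fraction $1-x$ of the crystal $\operatorname{diag}(1,1,h)$. The new principal values are $xf+1-x$ (twice) and $h/\ell_x$. After Schulgasser's averaging, the spectral measure is

$$x(1-w')\,\delta_0+(1-x+xw')\,\delta_x .$$

The weight at $x$ runs from $1-x$ to $1-x^2$, which completes the proof of (C).

The ratio $w_+/(1-x^2)$ is at most $9/8$ for $x\le1/3$. For larger $x$ it equals $(9x-1)/[4x(1+x)]$, which is largest at $x=(1+\sqrt{10})/9$. Hence on every ray

$$\frac{w_+(x)}{1-x^2}\le\frac{11-2\sqrt{10}}4<1.17. \tag{20}$$

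In the same coordinates, the first-order bounds of [11] for an isotropic sample are $w\le\min\{1,\,2(1-x)/x\}$. The bound (C) is strictly tighter for all $1/3<x<1$. At $x=2/3$, for instance, the earlier bound is $1$, the new bound is $5/8$, and $5/9$ is attained. The second-order bounds of [11] also prescribe the first moment of $\nu$. Macroscopic isotropy does not determine that moment: it is $0$ for the structure of [7] and $4/9$ for that of [8].

For the polycrystals in (A), the same method is exact. Their measures satisfy (10), so (16) and (18) give $w\le1-x$. The possible complex values of $f$ are therefore precisely the numbers $[3\epsilon(x,w)-1]/2$ with $0\le w\le1-x$.

## V. APPLICATION TO THE THIRD-ORDER NONLINEAR RESPONSE

Let $\chi_{ijkl}$ be a bounded susceptibility tensor attached to the local crystal frame. (For a limit structure, we include that frame in the joint distribution of Section II.) For a real unit applied field $\mathbf e$, the effective susceptibility is [4,17]

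$$\chi_e=\left\langle\chi_{ijkl}(E\mathbf e)_i(E\mathbf e)_j(E\mathbf e)_k(E\mathbf e)_l^*\right\rangle. \tag{21}$$

The decoupling approximation replaces this fourth moment by products of second moments. Those are always finite off the spectrum, whereas (21) need not be. We now give an expansion of (21) itself.

Let $\kappa\le1/4$ be the logarithmic capacity of $K$. An interval has capacity equal to one quarter of its length, and a countable compact set has capacity zero.

We choose Leja points in $K$: the point $x_1$ is arbitrary, and $x_{n+1}$ maximizes $|\omega_n|$ on $K$, where $\omega_n(x)=\prod_{j\le n}(x-x_j)$ and $\omega_0=1$. The maxima $m_n=\max_K|\omega_n|$ satisfy $m_n^{1/n}\to\kappa$ [18]. (When $\kappa=0$, this holds because $m_n$ is nonincreasing and $m_1\cdots m_n$ is a Vandermonde product of points of $K$.) Define the real fields $U_0=I$ and $U_{n+1}=X(\omega_n)$, which depend only on the geometry.

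**(D)** *There is an absolute constant $C$ with the following property. For $m=3,4$, put*

$$R_m=C\,\kappa^{2/m}\left[\ln(1/\kappa)\right]^{1-2/m}, \tag{22}$$

*with $R_m=0$ if $\kappa=0$. In every polycrystal, the series*

$$E(s)=\sum_{n\ge0}\frac{U_n}{\omega_n(s)} \tag{23}$$

*converges absolutely in $L^m$ whenever $\operatorname{dist}(s,K)>R_m$.*

To prove this, note that (4) gives $\|U_{n+1}\|_2\le m_n$, while (5) bounds $\|U_{n+1}\|_p$. For $p>m$, Hölder's inequality therefore gives

$$\limsup_{n\to\infty}\|U_n\|_m^{1/n}\le\kappa^{1-\vartheta}(1+C_0p)^{\vartheta},\qquad\vartheta=\left(1-\frac2m\right)\frac p{p-2}. \tag{24}$$

If $\kappa=0$ we take $p=6$. Otherwise we put $L=\ln(1/\kappa)\ge\ln4$ and take $p=2+2L>4$. The right side of (24) becomes

$$\kappa^{2/m}(1+C_0p)^{1-2/m}\left[e\,(1+C_0p)^{1/L}\right]^{1-2/m}.$$

The last factor is bounded, so the whole expression is at most $R_m$ for a suitable $C$. Since $|\omega_n(s)|\ge\operatorname{dist}(s,K)^n$, the series converges.

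Its sum is identified by Newton's interpolation formula,

$$\frac1{s-x}-\sum_{n=0}^{N-1}\frac{\omega_n(x)}{\omega_{n+1}(s)}=\frac{\omega_N(x)}{\omega_N(s)\,(s-x)}.$$

The remainder tends to zero uniformly on $K$, because $\operatorname{dist}(s,K)>R_m\ge\kappa$. By (2) and (4), the sum is $E(s)$. This proves (D).

Substituting (23) into (21), we obtain for $\operatorname{dist}(s,K)>R_4$ the exact and absolutely convergent representation

$$\chi_e=\sum_{a,b,c,d\ge0}\frac{\left\langle\chi_{ijkl}(U_a\mathbf e)_i(U_b\mathbf e)_j(U_c\mathbf e)_k(U_d\mathbf e)_l\right\rangle}{\omega_a(s)\,\omega_b(s)\,\omega_c(s)\,\omega_d(s)^*}. \tag{25}$$

As in (3), the linear dielectric constants appear only in the denominators. The proof also bounds $|\chi_e|$ in terms of $K$, $s$ and the size of $\chi_{ijkl}$ alone. If the spectrum is countable, (25) holds at every $s\notin K$.

## VI. RESTRICTIONS ON THE SPECTRUM

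The case $m=3$ of (D) has a consequence for the linear problem.

**(E)** *In every polycrystal,*

$$\min K\le C\,\kappa^{2/3}\left[\ln(1/\kappa)\right]^{1/3}. \tag{26}$$

*In particular, a spectrum of zero capacity must contain $0$.*

Suppose instead that $\min K>R_3$. Then (23) converges in $L^3$ at $s=0$, and (6) gives $\langle\det E(0)\rangle=1$. On the other hand, $1+xg_0(x)=0$ on $K$, so (4) gives $PE(0)=0$. Hence $\det E(0)=0$ almost everywhere, which is a contradiction. (The determinant has been used to bound nonlinear polycrystals by Garroni and Kohn [19].)

No such restriction holds for two-component composites, where the coated-sphere assemblage has a single nonzero pole. Nor does it follow from the lower bound (8). Indeed, $(\sqrt{h+8}+3\sqrt h)^2\le16(h+2)$, so $\delta_x\in\mathcal C$ for $0<x\le1/3$, yet (E) excludes all these measures. Thus $\mathcal M\ne\mathcal C$.

For laminates we can find the exact condition on an interval.

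**(F)** *An interval $[a,b]\subset(0,1]$ contains the spectrum of some laminate if and only if*

$$\frac1{\sqrt a}-\frac1{\sqrt b}\ge2. \tag{27}$$

*The laminate can be taken isotropic. In particular, the spectrum of every laminate meets $[0,1/9]$, and $1/9$ cannot be reduced.*

Sufficiency is shown in Section VII. For necessity, suppose that a laminate has $K\subset[a,b]$ and that (27) fails. Decreasing $a$ slightly, we may assume $a<b$. The function

$$s(z)=\frac{a+b}2-\frac{b-a}4\left(z+\frac1z\right)$$

maps the unit disk conformally onto the complement of $[a,b]$ in the sphere. Define $z_0\in(0,1)$ and $r\in(0,1]$ by $s(z_0)=0$ and $s(-r^3)=1$. With $Z=z_0+1/z_0$ and $Y=r^3+r^{-3}$, we have

$$a=\frac{Z-2}{Z+Y},\qquad b=\frac{Z+2}{Z+Y},\qquad\left(\frac1{\sqrt a}-\frac1{\sqrt b}\right)^2=\frac{4z_0^3(Z+Y)}{(1-z_0^2)^2}.$$

The failure of (27) thus means that $Y<z_0^{-3}-3z_0^{-1}$. Now $Y=c^3-3c$ with $c=r+1/r$, and $c^3-3c$ increases for $c\ge1$. Therefore

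$$z_0<\frac r{1+r^2}\le\frac12. \tag{28}$$

The Taylor coefficients of $1/(s(z)-x)$ in $z$ are multiples of Chebyshev polynomials in $x$, and the $n$th is $O(n)$ on $[a,b]$. By (4), the corresponding power series for $E(s(z))$ converges throughout the disk at almost every point of the sample. Its mean square is bounded on each smaller disk. The analytic function $D(z)=\det E(s(z))$ has three properties.

1. Almost everywhere, $D(0)=1$ and $D(z_0)=0$.
2. For small $|z|$, $\langle D(z)\rangle=1$.
3. Almost everywhere, all zeros of $D$ lie in $(-1,-r^3]\cup[z_0,1)$.

The first follows from (4), as above. The second follows from (6) and (D).

The third says that $\det E\ne0$ for $s\notin[0,1]$. For finite rank this is the argument of Briane and Nesi [20], which Bogdan [21] used at complex contrast. The mean field in a sublayer with unit normal $\mathbf k$ is that of its parent, multiplied by a matrix $F=I+\mathbf k\mathbf l^T$. Continuity of the normal displacement gives $\mathbf k^T\epsilon_{\rm sub}F=\mathbf k^T\epsilon_{\rm par}$. Since $F\mathbf k=(\det F)\mathbf k$, we find

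$$\det F=\frac{\mathbf k\cdot\epsilon_{\rm par}\mathbf k}{\mathbf k\cdot\epsilon_{\rm sub}\mathbf k}.$$

This is a ratio of members of $\mathcal S$, and so has no zeros. The determinant of $E$ is a product of such ratios.

The property passes to limits of laminates. By (4), $\|E(s)\|_2$ is bounded on compact sets disjoint from $[0,1]$, uniformly in the geometry. Cauchy's estimates and Montel's theorem then show that the distributions of the analytic functions $E(\cdot)$ are tight. Their limit is identified by the Taylor coefficients $X(x^n)$ at infinity. By Hurwitz's theorem, the functions with $E(\infty)=I$ and nowhere vanishing determinant form a closed set, which therefore has full measure in the limit.

We now show that properties 1–3 are incompatible. The method adapts the interpolation argument for nonvanishing analytic functions of Astala, Iwaniec, Prause and Saksman [22] so as to allow real zeros.

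For real $\xi$ with $0<|\xi|<1$, let

$$\Delta_\xi=\left\{z:\ \left|\frac{z-\xi}{1-\xi z}\right|<|\xi|^{1/3}\right\}.$$

For $\xi=t^3>0$, this is the disk whose diameter runs from $-t/(1+t^2)$ to $(t+t^3)/(1+t^4)$. These disks increase with $t$, and $\Delta_{-\xi}=-\Delta_\xi$.

Let $V$ be the intersection of $\Delta_{z_0}$, $\Delta_{-r^3}$ and $\{|z|<1/2\}$, with the second disk omitted if $r=1$. This set is open and convex, and by (28) it contains $[0,z_0]$. Choose $\rho<1$ with $z_0/\rho\in V$. By property 3, every zero $\xi$ of $D(\rho z)$ in the unit disk satisfies $V\subset\Delta_\xi$.

Write the Poisson–Jensen formula for $\ln|D(\rho z)|$ at a point $z\in V$, and subtract one third of the same formula at $z=0$. Each zero contributes a negative amount, by the definition of $\Delta_\xi$. Hence

$$\ln|D(\rho z)|\le\int_0^{2\pi}\left(\mathcal P_z(\varphi)-\tfrac13\right)\ln|D(\rho e^{i\varphi})|\,\frac{d\varphi}{2\pi}, \tag{29}$$

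where $\mathcal P_z$ is the Poisson kernel. For $|z|<1/2$ we have $1/3\le\mathcal P_z\le3$. Thus $\frac32(\mathcal P_z-\frac13)$ is a probability density bounded by 4. Jensen's inequality, followed by $|\det E|^{2/3}\le|E|^2/3$, gives

$$|D(\rho z)|\le4\int_0^{2\pi}|D(\rho e^{i\varphi})|^{2/3}\frac{d\varphi}{2\pi}\le\frac43\int_0^{2\pi}|E(s(\rho e^{i\varphi}))|^2\,\frac{d\varphi}{2\pi}. \tag{30}$$

The right side is independent of $z$ and has a finite volume average. Therefore $\langle D(\rho z)\rangle$ is analytic in $V$. It equals 1 near $z=0$ and vanishes at $z_0/\rho$, which is impossible. This proves the necessity of (27).

## VII. AN EXACTLY SOLVABLE EXAMPLE

We use a self-similar laminate of the general kind introduced in [9,10]. Fix $q=r^2\in(0,1)$. Given a material $\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$, we rotate it into $\operatorname{diag}(\lambda_3,\lambda_1,\lambda_2)$. We then layer a fraction $q$ of it, normal to $\mathbf e_1$, with the crystal $\operatorname{diag}(h,1,1)$. The new principal values are

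$$\lambda_1'=\left(\frac{1-q}h+\frac q{\lambda_3}\right)^{-1},\qquad\lambda_2'=1-q+q\lambda_1,\qquad\lambda_3'=1-q+q\lambda_2. \tag{31}$$

We start from the single crystal and repeat this step indefinitely. For $h>0$, three steps act on $\lambda_1$ by a Möbius map with positive coefficients. The iteration therefore converges, and the limiting $\lambda_1$ is the positive root of

$$q^2\lambda_1^2+(1-q^2+qh)\lambda_1-(1+q)h=0. \tag{32}$$

Schulgasser's averaging then gives an isotropic laminate with $\epsilon_e=(\lambda_1+\lambda_2+\lambda_3)/3$.

The root $\lambda_1$ has no finite poles, and it tends to $(1+q)/q$ as $h\to\infty$. Its branch points are at $qh=-(1+q)(1\pm r)^2$. In the variable $s$, the spectrum is thus the single band

$$K=\left[(r+r^{-1}+1)^{-2},\ (r+r^{-1}-1)^{-2}\right]. \tag{33}$$

Its endpoints satisfy (27) with equality. The limit $q\to1$ gives the dielectric function of Schulgasser's sphere assemblage, with $K=[1/9,1]$. Every upper endpoint $b\in(0,1]$ is obtained in this way, which completes the proof of (F).

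As $q\to0$, the band has $\min K\sim q$ and $\kappa\sim q^{3/2}$. The exponent $2/3$ in (26) is therefore optimal.

The fields are also explicit. Going three levels into the structure multiplies the volume by $q^3$, and multiplies every field component by $\lambda_1/\lambda_3$. The final averaging leaves the mean field in each block unchanged. Hence $\langle|E\mathbf e|^4\rangle$ is a geometric series, which converges exactly when

$$q^3\,|\lambda_1/\lambda_3|^4<1. \tag{34}$$

The measure representing $\lambda_1$ lies in $K$. Its mass is $d\lambda_1/dh$ at $h=1$, namely $1/(1+q+q^2)$. For $q\ll|s|\ll1$ we therefore have $\lambda_1\sim-1/s$, and $\lambda_3=1-q^2+q^2\lambda_1\to1$.

Now take $s=-\frac12\sqrt\kappa$, which corresponds to a positive $h$. The left side of (34) tends to 16 as $q\to0$. For an isotropic local nonlinearity, $\chi_e$ is then infinite, although $\operatorname{dist}(s,K)\ge\frac12\sqrt\kappa$ and the decoupling approximation is finite. So the exponent $1/2$ in $R_4$ is optimal as well. The fourth moment also diverges at $s=\frac i2\sqrt\kappa$, where the crystal is absorbing.

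## VIII. DISCUSSION

Besides the quasistatic approximation, which we use throughout, the results have three limitations:

- the isotropic problem is not solved exactly;
- the sharp band condition is proved only for laminates; and
- the capacity estimates contain an uncomputed constant and a logarithm.

The *isotropic problem* is confined between the two sets in (11), and at one complex contrast between the two curves in (C). Statement (E) shows that the outer set in (11) is too large. An exact description must therefore involve more than positivity of the measure and the bound of [9]. Our constructions also use widely separated length scales, so a sample with finitely many grains will in general only approximate them.

The *band condition* (27) rests on the fact that $\det E$ does not vanish in a laminate. In other three-dimensional geometries this determinant can change sign [23], and two-component laminates are known not to produce all conductivity functions [21]. We do not know whether (27) holds for every polycrystal. The necessary conditions in (A)–(E) do hold for all geometries.

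The *capacity estimates* have optimal powers of $\kappa$, by the example of Section VII. We do not know whether their logarithmic factors can be removed. For countable spectra, neither the logarithm nor the constant enters.

In summary, the spectral representation of Barabash and Stroud has an exact converse for transversely isotropic polycrystals with coplanar axes. For isotropic polycrystals it has a converse up to a factor of two, which improves to 1.17 at any one complex contrast. The capacity of the spectrum limits how far the spectrum can lie from $s=0$. It also gives a region in which the third-order susceptibility has the exact representation (25).
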